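# A short proof that stable ergodicity is dense when the center is one-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Rodriguez Hertz, M. A. Rodriguez Hertz and R. Ures proved that stable ergodicity is $C^r$ open and dense, for $2\le r\le\infty$, among volume-preserving partially hyperbolic diffeomorphisms with one-dimensional center. We give a short proof. Ergodicity follows from a one-step identity for averages over ordinary balls, without juliennes, holonomy estimates or the absolute continuity theorem. Stable accessibility is obtained from one elementary crossing lemma and a local perturbation, without Didier's theorem or laminations.

## 1. Introduction

Let $M$ be a closed connected $d$-manifold with a smooth probability volume $m$. A diffeomorphism $f$ is *partially hyperbolic* if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles and a Riemannian metric such that
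$$|Df\,v^s|<\min(1,|Df\,v^c|),\qquad \max(1,|Df\,v^c|)<|Df\,v^u|$$
for all $x$ and all unit vectors $v^\sigma\in E^\sigma_x$. Let $\mathrm{PH}^r_m$ be the space of $m$-preserving $C^r$ partially hyperbolic diffeomorphisms with $\dim E^c=1$.

An *$su$-path* is a finite concatenation of $C^1$ arcs, each tangent to $E^s$ or to $E^u$. The *accessibility class*, or just *class*, of $x$ is the set of points joined to $x$ by $su$-paths. The map $f$ is *accessible* if there is only one class. It is *essentially accessible* if every measurable union of classes has measure $0$ or $1$.

**Main Theorem** ([RRU]). *For $2\le r\le\infty$, stable ergodicity is open and dense in $\mathrm{PH}^r_m$. More precisely, for $f$ in a $C^1$-open and $C^r$-dense subset of $\mathrm{PH}^r_m$, every $m$-preserving $C^2$ diffeomorphism sufficiently $C^1$-close to $f$ is ergodic.*

This follows at once from the next two statements.

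**Theorem A.** *For $1\le r\le\infty$, the maps that have a $C^1$-neighborhood consisting of accessible diffeomorphisms are $C^r$-dense in $\mathrm{PH}^r_m$.*

**Theorem B.** *Every essentially accessible $f\in \mathrm{PH}^2_m$ is ergodic.*

### Previous work

The division into Theorems A and B is the program of Pugh and Shub [PS2].

Theorem B was proved in [RRU]. Burns and Wilkinson [BW] proved it in greater generality, for any center dimension under center bunching. Both proofs use *juliennes*, the dynamically defined density bases developed in [GPS, PS2]. They require absolute continuity of the invariant foliations, Lipschitz bounds for holonomies between center leaves, control of the holonomy images of juliennes, and comparisons between several density bases. The later extensions that I know, such as [ABW, HT], also use juliennes.

Theorem A was proved in [RRU], using Didier's theorem [D] that accessibility is $C^1$-open when $\dim E^c=1$. It was extended to non-conservative maps in [BRRTU]. Other routes to stable ergodicity [BMVW, ACW] give density only in the $C^1$ topology.

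### What is new

The statements are known. The contribution is a simpler proof.

**For Theorem B the method is, to my knowledge, new.** Take a smoothed average of an invariant function over a ball of radius $\varepsilon$ at $x$. Up to $O(\varepsilon^\alpha)$, it equals the average at $fx$ with radius $\|Df|E^c_x\|\,\varepsilon$ (Lemma 3). We iterate this identity at two points of a stable leaf until their balls overlap. The errors are dominated by a geometric series. Since we return to a round ball after every step, no distorted sets appear. The argument uses no center curves, holonomies or ergodic theorem. The absolute continuity theorem is replaced by a short divergence bound (Lemma 1).

**For Theorem A we keep the strategy of [RRU]**, which is to find a periodic point in the obstruction set and to break a quadrilateral there. We define the obstruction set through a condition that is visibly open in $(f,x)$. One crossing lemma (Lemma 5) then replaces Didier's theorem, the construction of center-stable discs, and the lamination of non-open classes. A pigeonhole argument replaces the algorithm in the Keepaway Lemma, and one perturbation lemma replaces two.

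Section 4, which the Main Theorem does not need, recovers the Kolmogorov property and the openness of accessibility.

### Background

Besides textbook analysis and topology, we use three classical facts. All three are also used in [RRU].

* **(F1) Stable manifold theorem** [BP, HPS]. Partial hyperbolicity is $C^1$-open, and the splitting depends continuously on $(f,x)$. The bundles $E^s,E^u$ are uniquely integrable to invariant foliations $W^s,W^u$ with complete $C^1$ leaves. Local leaves depend continuously on $(f,x)$. Hence *$su$-paths persist*: given an $su$-path for $f$ starting at $x$, and $(g,x')$ close to $(f,x)$, there is a uniformly close $su$-path for $g$ starting at $x'$.
* **(F2) Hölder continuity** [BP, PSW]. If $f$ is $C^2$, the three bundles are $\alpha$-Hölder for some $\alpha\in(0,1]$.
* **(F3) Conservative Kupka–Smale theorem** [Rob]. For $d\ge3$ and $1\le r\le\infty$, the maps whose periodic points are all hyperbolic are dense in the Baire space $\mathrm{Diff}^r_m(M)$ of $m$-preserving $C^r$ diffeomorphisms.

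Put $F=E^c\oplus E^u$. Make the three bundles orthogonal and then smooth the metric. By compactness there is $\theta<1$ such that, for all $x$,
$$\|Df|E^s_x\|<\theta,\qquad \|Df|E^s_x\|\,\|(Df|F_x)^{-1}\|<\theta. \tag{1}$$
The same holds for $f^{-1}$, with $s$ and $u$ exchanged.

## 2. Proof of Theorem B

Fix $f\in\mathrm{PH}^2_m$. Unless stated otherwise, constants are independent of the point $x$, the time $n$, the small scale $\varepsilon$ and the function $\phi$.

Call $\phi:M\to[0,1]$ *flat* if, for each $\sigma\in\{s,u\}$, it is the $L^1$ limit of $C^1$ functions $u_j:M\to[0,1]$ with $\sup_M\|du_j|E^\sigma\|\to0$. The sequence may depend on $\sigma$. If $\phi$ is flat, so are $\phi\circ f$ and $\phi\circ f^{-1}$.

*Every invariant measurable $\phi:M\to[0,1]$ is flat.* Indeed, let $u$ be a smooth approximation of $\phi$. Then
$$\|u\circ f^n-\phi\|_{L^1}=\|u-\phi\|_{L^1},\qquad \|d(u\circ f^n)|E^s\|\le\theta^n\sup\|du\|.$$
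For $E^u$, use $u\circ f^{-n}$. This is all we need of Hopf's argument.

### 2.1. Stable vector fields with bounded divergence

The first lemma is an infinitesimal form of the absolute continuity of Anosov and Sinai [AS]. Pulling back a smooth approximation of $E^s$ is a classical device [PS1], and related divergences appear in [Ru]. We use $\exp_x$ as a chart on a ball $B_x\subset T_xM$ of small fixed radius.

**Lemma 1.** *For each unit vector $v\in E^s_x$ there is a continuous vector field $X$ on $B_x$, tangent to $E^s$, such that*
$$|X(z)-v|\le C|z|^\alpha,\qquad \Big|\int d\chi(X)\,dz\Big|\le C\int|\chi|\,dz\quad\text{for all }\chi\in C^1_c(B_x).$$
*The same holds for $E^u$.*

*Proof.* Let $E_0$ be a smooth bundle close to $E^s$. Put $E_n=Df^{-n}E_0$, which is a $C^1$ bundle. By (1), the norm of the map $E^s\to F$ with graph $E_n$ decreases geometrically. So $E_n\to E^s$ uniformly and, if $E_0$ is close enough to $E^s$, (1) holds with every $E_n$ in place of $E^s$. The projections $\Pi_n$ onto $F$ along $E_n$ are uniformly bounded, and $\Pi_{n-1}Df=Df\,\Pi_n$.

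For a local $C^1$ section $X$ of $E_n$, consider the endomorphism $T:w\mapsto\Pi_n\nabla_wX$, where $\nabla$ is the Levi-Civita connection. We claim that, pointwise,
$$|\operatorname{tr}T|+\|T|E_n\|\le K_n|X|,\qquad\text{with }\sup_nK_n<\infty. \tag{2}$$
For $n=0$, write $X=\sum a_ie_i$ in a smooth local orthonormal frame of $E_0$. Then $T=\sum a_i\Pi_0\nabla e_i=O(|X|)$.

For $n\ge1$, the field $Y=f_*X$ is a section of $E_{n-1}$, and $|Y\circ f|\le\theta|X|$. Let $T'$ be its endomorphism. The chain rule gives $\nabla Y\circ Df=Df\circ\nabla X+O(|X|)$, so
$$T=Df^{-1}\,T'\,Df+O(|X|).$$
Conjugation preserves the trace. Since $T'$ takes values in $F$, (1) gives $\|Df^{-1}T'Df|E_n\|\le\|T'|E_{n-1}\|$. We can therefore take $K_n=\theta K_{n-1}+C$, which proves (2).

Now work in the chart and regard $F_x$ as a constant subspace. If $B_x$ is small, then $|\Pi_nw|\ge|w|/2$ for all $w\in F_x$, at every point of $B_x$. Let $X_n(z)$ be the unique vector in $E_n(z)\cap(v+F_x)$. These fields are $C^1$ and uniformly bounded. The coordinate derivative $DX_n=\nabla X_n+O(1)$ takes values in $F_x$. So (2) bounds both $\operatorname{tr}(\Pi_nDX_n)$ and $DX_n|E_n$. Since $I-\Pi_n$ has image $E_n$,
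$$\operatorname{div}X_n=\operatorname{tr}(\Pi_nDX_n)+\operatorname{tr}\big(DX_n(I-\Pi_n)\big)=O(1).$$
Integration by parts gives the integral inequality for $X_n$, and hence for the uniform limit $X$. Finally, $X(z)$ is the vector in $E^s(z)\cap(v+F_x)$, so (F2) gives $|X(z)-v|\le C|z|^\alpha$. For $E^u$, use $f^{-1}$. ∎

### 2.2. The one-step identity

Write
$$H_x=E^s_x\oplus E^u_x,\qquad \lambda(x)=\|Df|E^c_x\|,\qquad \phi_{x,\varepsilon}(z)=\phi(\exp_x\varepsilon z).$$
It is convenient to write weighted averages as expectations. The next lemma says that a magnified flat function is almost invariant under translations in $H_x$.

**Lemma 2.** *Let $\phi$ be flat. Let $Z$ be a random vector in $T_xM$ with $|Z|\le R$ and with a density $\psi$ satisfying $\|\psi\|_{C^1}\le R$. If $h\in H_x$ and $|h|\le R$, then*
$$\mathbb E\,\phi_{x,\varepsilon}(Z+h)=\mathbb E\,\phi_{x,\varepsilon}(Z)+O_R(\varepsilon^\alpha).$$
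*By averaging, the same holds if $h$ is random and independent of $Z$.*

*Proof.* Take $v$ and $X$ as in Lemma 1. Apply that lemma to $u_j\chi$, with $u_j$ as in the definition of flatness. In the limit we obtain $|\int\phi\,d\chi(X)|\le C\int|\chi|$. For $\chi(z)=\psi(z/\varepsilon)$ this reads
$$\int\phi_{x,\varepsilon}(z)\,d\psi_z\big(X(\varepsilon z)\big)\,dz=O(\varepsilon).$$
Since $X(\varepsilon z)=v+O_R(\varepsilon^\alpha)$, we get $\int\phi_{x,\varepsilon}\,\partial_v\psi=O_R(\varepsilon^\alpha)$. This holds for unit vectors in $E^s_x$ and in $E^u_x$, so by linearity it holds for $v=h$. Apply it to the translates $\psi(\cdot-th)$ and integrate over $0\le t\le1$. ∎

Let $\xi_x\in H_x$ and $\tau_x\in E^c_x$ be independent random vectors, each with density proportional to $\max(0,1-|\cdot|^2)^2$ on its subspace. Define the smoothed average and the ball average by
$$\langle\phi\rangle(x,\varepsilon)=\mathbb E\,\phi_{x,\varepsilon}(\xi_x+\tau_x),\qquad I_\phi(x,\varepsilon)=\varepsilon^{-d}\int_{B(x,\varepsilon)}\phi\,dm.$$
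Uniformly in $x$, the density of $\xi_x+\tau_x$ has bounded support, has bounded $C^1$ norm, and is bounded below near $0$. So there is $C_0$ such that, for all $\phi\ge0$,
$$C_0^{-1}I_\phi(x,\varepsilon/C_0)\le\langle\phi\rangle(x,\varepsilon)\le C_0\,I_\phi(x,C_0\varepsilon). \tag{3}$$

**Lemma 3.** *If $\phi$ is flat, then*
$$\langle\phi\circ f\rangle(x,\varepsilon)=\langle\phi\rangle(fx,\lambda(x)\varepsilon)+O(\varepsilon^\alpha).$$

*Proof.* Put $\xi=Df\,\xi_x$ and $\tau=Df\,\tau_x$. On bounded sets, the map $z\mapsto\varepsilon^{-1}\exp_{fx}^{-1}f(\exp_x\varepsilon z)$ is $O(\varepsilon)$-close to $Df_x$ in the $C^1$ norm. By change of variables, the images of $\xi_x+\tau_x$ under these two maps have densities that differ by $O(\varepsilon)$. Thus
$$\langle\phi\circ f\rangle(x,\varepsilon)=\mathbb E\,\phi_{fx,\varepsilon}(\xi+\tau)+O(\varepsilon).$$
Because $\dim E^c=1$, the vector $\tau$ has the same law as $\lambda(x)\tau_{fx}$. Let $\xi'$ have the law of $\lambda(x)\xi_{fx}$ and be independent of $(\xi,\tau)$. Then
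$$\langle\phi\rangle(fx,\lambda(x)\varepsilon)=\mathbb E\,\phi_{fx,\varepsilon}(\xi'+\tau).$$
Both $\xi$ and $\xi'$ lie in $H_{fx}$. By Lemma 2, with a uniform $R$, both expectations equal $\mathbb E\,\phi_{fx,\varepsilon}(\xi+\xi'+\tau)+O(\varepsilon^\alpha)$. ∎

### 2.3. Density points are carried along leaves

**Proposition 4.** *If $\phi$ is flat, the set $N_\phi=\{x:\lim_{\varepsilon\to0}I_\phi(x,\varepsilon)=0\}$ is a union of accessibility classes.*

*Proof.* By symmetry, it suffices to take $x\in N_\phi$ and $y\in W^s(x)$ and to show that $y\in N_\phi$. Constants may now depend on $x$ and $y$.

Write $\lambda_k(p)=\|Df^k|E^c_p\|$. Fix a stable arc from $x$ to $y$. Its iterates shrink exponentially and $\log\lambda$ is Hölder. Hence $K^{-1}\le\lambda_k(p)/\lambda_k(y)\le K$ for some $K$, all $k\geq0$ and all $p$ on the arc. By (1), $\|Df^k|E^s_p\|\le\theta^k\min(1,\lambda_k(p))$. Integrating along the arc gives
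$$\operatorname{dist}(f^kx,f^ky)\le C\theta^k\min(1,\lambda_k(y)). \tag{4}$$

Put $\varepsilon_k=\varepsilon\lambda_k(y)$. Let $n\ge0$ be the first time at which
$$\operatorname{dist}(f^nx,f^ny)\le\varepsilon_n.$$
By (4), this time exists, and $\varepsilon_k<C\theta^k$ for $k<n$. Dominated convergence gives
$$\sum_{k<n}\varepsilon_k^\alpha\le\sum_{k\ge0}\min\big(\varepsilon\lambda_k(y),\,C\theta^k\big)^\alpha\longrightarrow0\qquad(\varepsilon\to0). \tag{5}$$
In particular, all the scales $\varepsilon_0,\dots,\varepsilon_n$ are uniformly small.

Let $L=KC_0(C_0+1)$ and $\phi_n=\phi\circ f^{-n}$. Apply Lemma 3 $n$ times along each of the two orbits. By (5) and the bound $\lambda_k(x)\le K\lambda_k(y)$,
$$\langle\phi\rangle(y,\varepsilon)=\langle\phi_n\rangle(f^ny,\varepsilon_n)+o(1),$$
$$\langle\phi\rangle(x,L\varepsilon)=\langle\phi_n\rangle(f^nx,L\varepsilon\lambda_n(x))+o(1).$$
By the choice of $n$ and $L$, the ball $B(f^ny,C_0\varepsilon_n)$ lies in $B(f^nx,L\varepsilon\lambda_n(x)/C_0)$, and the two radii have bounded ratio. So (3) yields
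$$\langle\phi\rangle(y,\varepsilon)\le C'\langle\phi\rangle(x,L\varepsilon)+o(1),$$
with $C'$ independent of $\varepsilon$. By (3) again, $x\in N_\phi$ implies $y\in N_\phi$. ∎

*Proof of Theorem B.* Let $A$ be an invariant measurable set. Its indicator $\phi$ is flat, so $N_\phi$ is a union of classes. By the Lebesgue density theorem, $N_\phi=M\setminus A$ up to a null set. Hence $m(A)\in\{0,1\}$. ∎

## 3. Proof of Theorem A

### 3.1. Twists

Fix $f_0\in\mathrm{PH}^r_m$. Write points of $\mathbb R^d$ as $p=(p^s,p^u,p^c)$, with blocks of dimensions $\dim E^s$, $\dim E^u$ and $1$. Call $\bar p=(p^s,p^u)$ the *horizontal part* and $p^c$ the *height*. In this section $|\cdot|$ is the maximum norm and $Q_\rho=\{|p|<\rho\}$. We say that $q$ is *above* $p$, and $p$ is *below* $q$, if
$$q^c-p^c>|\bar q-\bar p|.$$

Using uniformly rescaled exponential maps, fix for each $x\in M$ a chart onto $Q_{10}$ centered at $x$. By (F1), we can choose these charts and a $C^1$-open neighborhood $\mathcal U$ of $f_0$ with the following property. Every $f\in\mathcal U$ is partially hyperbolic and satisfies (1), and in every chart its three bundles are graphs of slope at most $1/10$ over the corresponding coordinate subspaces.

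Let $f\in\mathcal U$. Its local leaves are $\frac1{10}$-Lipschitz graphs. For $|p|+|a|<10$, let $S(p,a)$ be the point of the local stable leaf of $p$ with $s$-coordinate $p^s+a$. Define $U(p,b)$ in the same way on the local unstable leaf.

A *center arc* is a regular $C^1$ arc tangent to $E^c$. In a chart, its horizontal part is a $\frac1{10}$-Lipschitz function of height. By Peano's theorem, center arcs exist through every point and can be prolonged. We do not need their uniqueness.

**Lemma 5 (crossing).** *Let $\rho\le1$ and $q\in Q_\rho$. Let $c$ be a continuous path in $Q_\rho$ from a point below $q$ to a point above $q$. Then an $su$-path in $Q_{5\rho}$ joins $q$ to a point of $c$.*

*Proof.* For $\zeta=(a,b)$ with $|\zeta|\le3\rho$, put $P(\zeta)=S(U(q,b),a)$. Then
$$|P(\zeta)-q-(\zeta,0)|\le|\zeta|/5.$$
So $P(\zeta)$ is neither above nor below $q$, and it is joined to $q$ by an $su$-path in $Q_{5\rho}$.

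Extend $c$ by vertical segments so that it starts at height $-2\rho$ and ends at height $2\rho$. Consider $G(\zeta,t)=P(\zeta)-c(t)$ for $0\le t\le1$. Its $i$-th horizontal coordinate has opposite signs on the faces $\zeta_i=\pm3\rho$. Its last coordinate has opposite signs on the faces $t=0$ and $t=1$. By the Poincaré–Miranda theorem, $G$ has a zero. The added segments lie above or below $q$, so the zero occurs on the original path. ∎

A *twist* is an $su$-path that lies in the cube $Q_1$ of one of the charts and ends above its starting point. This is a version of Brin's open quadrilateral [Br]. Define
$$\Gamma(f)=\{x:\text{ for no }n\in\mathbb Z\text{ does the class of }f^nx\text{ contain a twist}\}.$$
This set is invariant and is a union of classes.

**Lemma 6.**

1. *The set $\{(f,x):x\in\Gamma(f)\}$ is closed in $\mathcal U\times M$. Hence the condition $\Gamma(f)=\emptyset$ is $C^1$-open.*
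2. *If $\Gamma(f)=\emptyset$, then $f$ is accessible.*
3. *Let $y,z\in\Gamma(f)\cap Q_{1/10}$ be joined by an $su$-path in $Q_1$. Then there is a point $[y,z]=S(y,a)=U(z,b)$ with $|a|,|b|\le2|y-z|$. It depends continuously on $(y,z)$.*

*Proof.* 1. This holds because $su$-paths persist, being above is an open relation, and $M$ is compact.

2. Consider a twist from $p$ to $p'$. The points of $Q_1$ above $p$ and below $p'$ form an open set, which contains the midpoint. By Lemma 5, this set lies in the class of the twist. A class with an interior point is open, because $su$-paths persist. Thus every class outside $\Gamma(f)$ is open. If $\Gamma(f)=\emptyset$, connectedness leaves only one class.

3. The map $(a,b)\mapsto\big(U(z,b)^s-y^s,\ S(y,a)^u-z^u\big)$ is a $\frac1{10}$-contraction of the cube $\{|(a,b)|\le1/2\}$ into itself. Its fixed point is continuous in $(y,z)$ and has norm at most $2|y-z|$. At the fixed point, $S(y,a)$ and $U(z,b)$ have the same horizontal part. If they were distinct, they would be the ends of a twist in the class of $y$. ∎

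It remains to show that $\Gamma(f)=\emptyset$ for a $C^r$-dense set of $f$ in $\mathcal V=\mathcal U\cap\mathrm{Diff}^r_m(M)$.

### 3.2. A periodic point

**Lemma 7.** *If $f\in\mathcal V$ and $\Gamma=\Gamma(f)$ is neither $\emptyset$ nor $M$, then $\Gamma$ contains a periodic point.*

*Proof.* **Step 1: center arcs that end on $\Gamma$.** Take $x\in\partial\Gamma$. By Poincaré recurrence, there is a recurrent point $q\notin\Gamma$ as close to $x$ as we wish. A center arc through $q$ then runs from below $x$ to above $x$, so it meets $\Gamma$ by Lemma 5. Hence there is a center arc $J$ from $q$ to a point $p$ with $J\cap\Gamma=\{p\}$.

Choose $n_k\to\infty$ such that $f^{n_k}q\to q$ and the points $p_k=f^{n_k}p$ converge. Work in the chart centered at their limit, which lies in $\Gamma$. Fix $\rho\le1/25$ with $q\notin\overline{Q_\rho}$.

For large $k$, the arc $f^{n_k}J$ starts outside $Q_\rho$ and ends at $p_k\in Q_{\rho/10}$. It therefore has a terminal subarc $J_k\subset Q_\rho$ that starts at height $\pm\rho/2$. Passing to a subsequence, we may assume that the sign is constant, and by symmetry that it is negative. Then $J_k$ starts below every point of $Q_{\rho/10}$, and $J_k\cap\Gamma=\{p_k\}$.

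Put $y=p_k$ and $z=p_l=f^ny$, where $k$ and $n=n_l-n_k$ are large.

**Step 2: an $su$-path in $Q_1$ joins $y$ to $z$.** Prolong $J_l$ as a center arc up to height $\rho/2$. By Lemma 5, an $su$-path $c\subset Q_{5\rho}$ joins $y$ to a point $z'$ of the prolonged arc. Since $z'\in\Gamma$, either $z'=z$, and we are done, or $z'$ is above $z$.

In the second case, $J_k$ followed by $c$ runs from below $z$ to above $z$. By Lemma 5, an $su$-path in $Q_{25\rho}$ joins $z$ to a point of $J_k\cup c$. That point belongs to $\Gamma$, so it lies on $c$.

**Step 3: closing.** Let $\Delta=\{U(y,b):|b|\le1/20\}$. By Step 2 and Lemma 6, $[w,z]$ is defined and continuous for $w\in\Delta$. It lies in $W^u(z)$, at bounded leaf distance from $z$. For large $n$, the map $w\mapsto f^{-n}[w,z]$ therefore sends $\Delta$ into itself. By Brouwer's theorem it has a fixed point $w$, and then $f^nw\in W^s(w)$. So $(f^{jn}w)_{j\ge0}$ is a Cauchy sequence. Its limit lies in $\Gamma$ and is fixed by $f^n$. ∎

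### 3.3. Creating a twist

Let $\omega^+(y)$ and $\omega^-(y)$ be the forward and backward limit sets of $y$. The next lemma is a form of the Keepaway Lemma of [RRU].

**Lemma 8.** *Every $x\in M$ has an open neighborhood $B$ such that the points $y$ with $\omega^+(y)\cap B=\emptyset$ are dense in each unstable leaf, in the leaf topology.*

*Proof.* Choose $N$ with $\theta^{-N}>10(N+1)$, and then a small $\delta>0$. Call a closed ball of radius $\delta$ in an unstable leaf a *disc*. The $f^N$-image of a disc contains a leaf ball of radius $10(N+1)\delta$, which is nearly Euclidean if $\delta$ is small. So the image contains $N+1$ discs at mutual distances greater than $2\delta$ in $M$. One of them misses all the $N$ open balls $B_j=B(f^{-j}x,\delta)$, $0\le j<N$.

Repeat this with the new disc, and so on. By compactness, every disc contains a point $y$ with $f^{kN}y\notin\bigcup_jB_j$ for all $k\ge1$. Then $f^ny\notin B:=\bigcap_jf^jB_j$ for all $n\ge N$. Finally, every nonempty open subset of an unstable leaf has a forward iterate that contains a disc. ∎

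Let $x\in\Gamma(f)$. Apply Lemma 8 to $f$ and to $f^{-1}$, with a common neighborhood $B$. It gives $y\ne x$ on the local unstable leaf of $x$ and $z\ne x$ on the local stable leaf, arbitrarily close to $x$, such that $\omega^+(y)$ and $\omega^-(z)$ miss $B$. Put $w=[y,z]$. We obtain arbitrarily small *quadrilaterals* with stable sides $xz,\,yw$ and unstable sides $xy,\,zw$, such that
$$w\in B,\qquad\omega^+(w)\cap B=\omega^-(w)\cap B=\emptyset. \tag{6}$$
In particular, $w$ is an isolated point of its own orbit. So is every periodic point.

**Lemma 9.** *Let $f\in\mathcal V$, and let $x\in\Gamma(f)$ be an isolated point of its orbit. Then there is $g\in\mathcal V$, arbitrarily $C^r$-close to $f$ and equal to $f$ on the orbit of $x$, with $x\notin\Gamma(g)$.*

*Proof.* Shrink $B$ so that it contains no other point of the orbit of $x$. Take a quadrilateral as above, of very small perimeter $\ell$. We first check that the iterates of its stable sides avoid $w$.

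* Suppose that $w\in f^n(xz)$ for some $n\ge0$. Then $\operatorname{dist}(x,f^nx)\le2\ell$, so $f^nx=x$. A stable path of length at most $\ell$ then joins $x$ to $y$. This is impossible, because the two local leaves of $x$ meet only at $x$.
* Suppose that $w\in f^n(yw)$ for some $n\ge1$. Then a stable arc of length at most $\ell$ joins $w$ to $f^nw$. So all the points $f^{jn}w$, $j\ge0$, lie within $\ell/(1-\theta)$ of $w$. For small $\ell$ this contradicts (6).

These iterated arcs shrink, so they accumulate only on $\omega^+(x)\cup\omega^+(w)$, which does not contain $w$. The same reasoning applies to $f^{-1}$. Hence $w$ has a neighborhood $V\subset Q_1$ disjoint from all the arcs
$$f^n(xz),\ f^{-n}(xy)\quad(n\ge0),\qquad f^n(yw),\ f^{-n}(zw)\quad(n\ge1).$$

In the chart, write $m=\mu\,dt_1\cdots dt_d$. Take $\chi\in C_c^\infty(V)$ equal to $t_1$ near $w$. The vector field $\mu^{-1}(\partial_1\chi\,e_d-\partial_d\chi\,e_1)$ preserves $m$ and points vertically upward near $w$. Let $h$ be its flow at a small positive time, and put $g=h\circ f$. Then $h(w)$ is above $w$, and $g=f$ on the orbit of $x$.

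The bundle $E^s_f$ is uniformly transverse to $E^c_g\oplus E^u_g$. So (1) gives
$$E^s_g(p)=\lim_{n\to\infty} Dg^{-n}E^s_f(g^np).$$
Thus $E^s_g(p)=E^s_f(p)$ whenever $g=f$ near each point of the forward orbit of $p$. By the choice of $V$, the sides $xz$ and $yw$ are stable arcs for $g$.

In the same way, $f^{-1}(xy)$ and $f^{-1}(zw)$ are unstable arcs for $g$. So are their $g$-images, which are $xy$ and $h(zw)$. Therefore
$$w\to y\to x\to z\to h(w)$$
is a twist for $g$ in the class of $x$. ∎

### 3.4. Conclusion

Consider the following subsets of $\mathcal V$:
$$\mathcal G_0=\{f:\Gamma(f)\ne M\},\qquad\mathcal G_n=\{f:\operatorname{Fix}(f^n)\cap\Gamma(f)=\emptyset\}\quad(n\ge1).$$
They are open by Lemma 6 and compactness.

The set $\mathcal G_0$ is dense. Indeed, if $\Gamma(f)=M$, then (6) provides a point to which Lemma 9 applies.

Each $\mathcal G_n$ is dense as well. By (F3), it suffices to approximate a map $f$ whose periodic points are hyperbolic. For $g$ in a neighborhood of $f$, the set $\operatorname{Fix}(g^n)$ consists of finitely many distinct points $p_i(g)$ that vary continuously. Each condition $p_i(g)\notin\Gamma(g)$ is open by Lemma 6, and is dense in that neighborhood by Lemma 9. So these finitely many conditions hold simultaneously on a dense subset.

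By Baire's theorem, $\bigcap_{n\ge0}\mathcal G_n$ is dense in $\mathcal V$. Lemma 7 shows that $\Gamma(f)=\emptyset$ for every $f$ in this intersection. By Lemma 6, each such $f$ has a $C^1$-neighborhood of accessible maps. Since $f_0$ was arbitrary, this proves Theorem A, and with it the Main Theorem. ∎

## 4. Two complements

The paper [RRU] also states that accessibility is itself open, and that essential accessibility implies the Kolmogorov property. Both follow quickly from the arguments above.

**Accessibility is $C^1$-open** [D]. By Lemma 6, it suffices to show that an accessible $f\in\mathcal U$ has $\Gamma(f)=\emptyset$. Otherwise $\Gamma(f)=M$.

Let $d_{su}(y,z)$ be the infimum of the lengths of $su$-paths from $y$ to $z$. Let $L_x$ be the set of points joined to $x$ by $su$-paths in the cube $Q_{1/10}$ of the chart at $x$. It contains a $d_{su}$-ball about $x$ whose radius is independent of $x$. By Lemma 6(3), $d_{su}(y,z)=O(|y-z|)$ on $L_x$, so these balls are separable. A length space whose balls of some fixed radius are separable is itself separable. Hence countably many sets $L_x$ cover $M$. But no point of $L_x$ is above another, so each $L_x$ is nowhere dense in $M$. This contradicts Baire's theorem. ∎

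**Every essentially accessible $f\in\mathrm{PH}^2_m$ is Kolmogorov** [RRU, BW]. We use two standard facts of entropy theory [Rok]. First, the forward and backward tail $\sigma$-algebras of a finite partition agree modulo null sets. Second, $f$ is Kolmogorov if these tails are trivial for an increasing sequence of finite partitions that generates the Borel $\sigma$-algebra modulo null sets.

Use the iterated barycentric subdivisions of a smooth triangulation. Let $\{A_i\}$ be one of these partitions, and let $A$ be a tail set. By Proposition 4 and the Lebesgue density theorem, it suffices to show that $1_A$ is flat.

Smoothing at scale $n^{-2}$ gives partitions of unity $\{\chi_{n,i}\}_i$ with
$$\|\chi_{n,i}-1_{A_i}\|_{L^1}=O(n^{-2}),\qquad\sup\|d\chi_{n,i}\|=O(n^2).$$
Given $N$, approximate $1_A$ within $1/N$ in $L^1$ by a sum of distinct products $\prod_{n=N}^{N'}1_{A_{i_n}}\circ f^n$. Replace each $1_{A_{i_n}}$ by $\chi_{n,i_n}$, and call the result $u_N$. It takes values in $[0,1]$. Replacing, or differentiating, one factor at a time gives
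$$\|u_N-1_A\|_{L^1}\le\frac1N+C\sum_{n\ge N}n^{-2},\qquad\sup\|du_N|E^s\|\le C\sum_{n\ge N}n^2\theta^n.$$
Both bounds tend to $0$. The backward tail gives the same conclusion for $E^u$. ∎
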